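\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Apx}{\textnormal{\textsc{ApxCPE}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\yvec}{\boldsymbol{y}}
\newcommand{\zvec}{\boldsymbol{z}}
\newcommand{\cvec}{\boldsymbol{c}}
\newcommand{\evec}{\boldsymbol{e}}
\newcommand{\avec}{\boldsymbol{a}}
\newcommand{\etavec}{\boldsymbol{\eta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Hardness of Constrained Phi-Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constrained Phi-equilibria extend correlated equilibria to games in which strategies and deviations must respect cost constraints. \citet{BCMTG23} proved that the best such equilibrium is $\NP$-hard to approximate within any constant factor $\alpha$, even if incentive constraints may be violated by $(\alpha/s)^2$, where $s$ is the number of actions. We give a short proof by a reduction from \textsc{Dominating Set}. Each player has one action per vertex and one idle action, the costs are given by one formula, and soundness follows by testing one deviation. The proof also yields more: the violation may be a \emph{constant}, and the result covers \emph{coarse} correlated equilibria. As a consequence, the known quasi-polynomial-time algorithm for the problem needs an additional hypothesis on the Slater margin, which we make explicit.
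\end{abstract}

\section{Introduction}

A central reason for the interest in the \emph{correlated equilibrium} (CE) of \citet{A74} is computational. In a normal-form game, a CE of maximum welfare is the solution of a linear program. The same holds for the \emph{coarse} CE (CCE) and, more generally, for the Phi-equilibria of \citet{GJ03}.

Many applications also impose budgets or safety requirements, so that what a player may do depends on what the others do, as in the model of \citet{AD54}. \citet{BCMTG23} defined \emph{constrained Phi-equilibria} for this setting and proved that optimizing over them is $\NP$-hard, even approximately. This theorem separates the constrained theory from the classical one. Its proof takes several pages of estimates, and it is natural to ask how much of that is needed.

\subsection{Original Contributions}

We prove the hardness theorem \citep[Theorem~3.1]{BCMTG23} in less than a page. The only external fact used is the $\NP$-completeness of \textsc{Dominating Set}.

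The original reduction starts from a gap version of \textsc{Independent Set} \citep{H99,Z07}. Its costs compare the probability of a vertex with those of its neighbors. A second copy of every vertex and two balancing actions are then used to control the size of the encoded set, and the error $\epsilon$ has to be tracked through each of these gadgets. We compare the probability of a vertex with the \emph{fixed threshold} $1/(k+1)$. At most $k$ vertices can exceed this threshold, so the size of the encoded set is controlled without any gadget, and $\epsilon$ enters a single inequality.

The resulting theorem is stronger than the original one. It allows $\epsilon=\alpha^2/16$, regardless of the size of the game, and it applies to CEs and CCEs alike. Hardness for constant $\epsilon$ conflicts with the quasi-polynomial running time stated in \citep[Corollary~4.3]{BCMTG23}. In Section~\ref{sec:alg} we trace the conflict to a dependence on the Slater margin that this statement omits, and we give the corrected bound. The hardness proof does not rely on that section.

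\subsection{Related Works}

\paragraph{Constrained Correlated Equilibria}
The closest work is \citep{BCMTG23}, which contains the only earlier proof of the theorem that we know of. We keep its outline: there is one shared constraint per vertex, and the second player's strategy blocks the first player's deviations from an action that carries almost all of the welfare. We also borrow its use of a strictly safe action with a small margin. \citet{BETAB23} study constrained CEs for general correlation devices. \citet{BCCF25} prove that finding \emph{some} approximate constrained Phi-equilibrium is $\mathsf{PPAD}$-complete, which concerns the problem without an objective.

\paragraph{Optimal Nash Equilibria}
Encoding the solution of a combinatorial problem as the support of a uniform mixed strategy is a classical device in hardness proofs for Nash equilibria \citep{GZ89,CS08}. The sampling argument in Appendix~\ref{app:alg} goes back to \citet{Al94} and \citet{LMM03}.

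\section{Preliminaries}

This section recalls the model of \citet{BCMTG23}.

\subsection{Cost-constrained Normal-form Games}

There is a fixed number $n$ of players. Player $i$ has a set $\A_i$ of $s$ actions, and $\A:=\A_1\times\dots\times\A_n$. The player also has a utility $u_i:\A\to[0,1]$ and a vector of $m$ costs $\cvec_i:\A\to[-1,1]^m$. Utilities and costs extend by expectation to \emph{correlated strategies}, that is, to distributions $\zvec\in\Delta_\A$. We call $\zvec$ \emph{safe} if $\cvec_i(\zvec)\preceq\boldsymbol{0}$ for every $i$. We write $\xvec\otimes\yvec$ for a product distribution, $\evec_a$ for the unit vector (or point mass) at $a$, and $\xvec[U]:=\sum_{a\in U}\xvec[a]$.

\subsection{Constrained Phi-equilibria}

A \emph{deviation} of player $i$ is a row-stochastic matrix $\phi$: when recommended $b$, the player plays $a$ with probability $\phi[b,a]$. It turns $\zvec$ into the distribution
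\[
(\phi\diamond\zvec)[a,\avec_{-i}]:=\sum_{b\in\A_i}\phi[b,a]\,\zvec[b,\avec_{-i}],
\]
and it is \emph{safe at $\zvec$} if $\cvec_i(\phi\diamond\zvec)\preceq\boldsymbol{0}$. Each player has a polytope $\Phi_i$ of deviations, given by linear inequalities. CEs correspond to the set of all row-stochastic matrices, and CCEs to the set of those with identical rows. Both sets contain the deviation ``always play $a$'' for every action $a$.

\begin{definition}[Constrained $\epsilon$-Phi-equilibria]
A safe $\zvec\in\Delta_\A$ is a \emph{constrained $\epsilon$-Phi-equilibrium} if $u_i(\phi\diamond\zvec)\le u_i(\zvec)+\epsilon$ for every player $i$ and every $\phi\in\Phi_i$ that is safe at $\zvec$. We call it an \emph{$\epsilon$-equilibrium} for short, and an \emph{exact equilibrium} if $\epsilon=0$.
\end{definition}

\subsection{Computing Constrained Phi-equilibria}

An instance $I$ consists of a game and of the polytopes $\Phi_i$, and $|I|$ is its size in bits. Instances must satisfy a Slater condition with a \emph{margin} $\rho\in(0,1]$.

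\begin{assumption}\label{ass:slater}
For every $\zvec\in\Delta_\A$ and every player $i$, there is $\phi^\circ\in\Phi_i$ such that all the entries of $\cvec_i(\phi^\circ\diamond\zvec)$ are at most $-\rho$. Moreover, $1/\rho$ is bounded by a polynomial in $|I|$.\footnote{This is the form used in the proofs of \citet{BCMTG23}. Their statement lets $\phi^\circ$ be a different safe deviation for each constraint. Our hard instances therefore satisfy their assumption as well. Conversely, averaging their $m$ deviations gives our form with margin $\rho/m$.}
\end{assumption}

\begin{definition}[$\Apx(\alpha,\epsilon)$]
Given an instance $I$ and a linear function $\ell:\Delta_\A\to\mathbb{R}$, find an $\epsilon$-equilibrium $\zvec$ such that $\ell(\zvec)\ge\alpha\,\ell(\zvec')$ for every exact equilibrium $\zvec'$.
\end{definition}

\section{Hardness of Constrained Phi-equilibria}\label{sec:hard}

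In this section, we prove the main result.

\begin{theorem}[Hardness]\label{thm:hard}
For every constant $\alpha\in(0,1]$, the problem $\Apx(\alpha,\epsilon)$ is $\NP$-hard whenever $0<\epsilon\le\alpha^2/16$, and in particular for $\epsilon=(\alpha/s)^2$. This holds for two players with common costs, for either CE or CCE deviations, and with $\ell=u_1+u_2$ being the social welfare.
\end{theorem}

Intuitively, the first player would like to play a vertex, while the welfare is high only if that player stays idle. By putting probability above $1/(k+1)$ on a vertex $v$, the second player blocks all the vertices that $v$ dominates. Keeping the first player idle thus requires a dominating set of size $k$.

\begin{proof}
Let $G=(V,E)$ be a graph and $k\in\{1,\dots,|V|\}$. Let $N(a)$ consist of the vertex $a$ and its neighbors. A set $D\subseteq V$ is \emph{dominating} if it meets $N(a)$ for every $a\in V$. Deciding whether there is a dominating set of size at most $k$ is $\NP$-complete \citep[Problem~GT2]{GJ79}. We may assume $|V|\ge3$.

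\paragraph{Construction.}
Both players have action set $V\cup\{0\}$, where $0\notin V$ is the idle action and $N(0):=\varnothing$. Thus $s=|V|+1\ge4$ and $(\alpha/s)^2\le\alpha^2/16$. Let $\rho:=1/(2k^2(k+1))$. The utilities, and the common cost associated with each $v\in V$, are\footnote{If $\alpha$ is irrational, use a nearby rational in place of $\alpha/4$ in $u_1$, and a rational slightly below $\alpha/2$ in the final test. The slack $\alpha^2/16$ in the soundness bound absorbs both changes.}
\begin{gather*}
u_1(a,b):=\frac{\alpha}{4}\,\ind[a\ne0],\qquad u_2(a,b):=\ind[a=0],\\
c_v(a,b):=\ind[v\in N(a)]\left(\ind[b=v]-\frac1{k+1}\right)-\rho .
\end{gather*}
The game can be built in polynomial time, and its costs lie in $[-1,1]$. If $a=0$ or $b=0$, then all the costs are at most $-\rho$. Since $1/\rho\le2s^3$, the deviation ``always play $0$'' witnesses Assumption~\ref{ass:slater} for both players. Adjacency is symmetric, so for product distributions we have
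\begin{equation}\label{eq:cost}
c_v(\xvec\otimes\yvec)=\xvec[N(v)]\left(\yvec[v]-\frac1{k+1}\right)-\rho .
\end{equation}

\paragraph{Completeness.}
Suppose that there is a dominating set $D$ of size at most $k$. By adding vertices, assume $|D|=k$, and let $\yvec$ be uniform on $D$. The distributions $\xvec$ for which $\xvec\otimes\yvec$ is safe form a polytope containing $\evec_0$. Choose one that maximizes $\xvec[V]$, and let $\zvec:=\xvec\otimes\yvec$.

Then $\zvec$ is an exact equilibrium. Indeed, the second player cannot affect $u_2$. A safe deviation of the first player produces a safe product $\xvec'\otimes\yvec$, which has no larger utility by the choice of $\xvec$.

For $v\in D$, safety and \eqref{eq:cost} give $\xvec[N(v)]\le k(k+1)\rho=1/(2k)$. These $k$ neighborhoods cover $V$, so $\xvec[V]\le1/2$. Hence $\ell(\zvec)\ge u_2(\zvec)=\xvec[0]\ge1/2$.

\paragraph{Soundness.}
Suppose that there is no dominating set of size at most $k$, and let $\zvec$ be any $\epsilon$-equilibrium. Let $\yvec$ be the second player's marginal, and let $p$ be the probability that the first player plays $0$.

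At most $k$ vertices $v$ have $\yvec[v]>1/(k+1)$, so they do not form a dominating set. Thus, there is $a\in V$ such that $\yvec[v]\le1/(k+1)$ for all $v\in N(a)$. The first player's deviation ``always play $a$'' turns $\zvec$ into $\evec_a\otimes\yvec$, which is safe by \eqref{eq:cost}. It gains $\alpha p/4$, and therefore $p\le4\epsilon/\alpha\le\alpha/4$. Hence
\[
\ell(\zvec)=\frac\alpha4+\left(1-\frac\alpha4\right)p\le\frac\alpha2-\frac{\alpha^2}{16}.
\]

It follows that a solution to $\Apx(\alpha,\epsilon)$ has welfare at least $\alpha/2$ if and only if $G$ has a dominating set of size at most $k$.
\end{proof}

The factor $\alpha/4$ in $u_1$ serves only to make the objective equal to the social welfare. Other objectives give a wider range of parameters.

\begin{remark}\label{rem:range}
Take $u_1(a,b):=\ind[a\neq0]$ and $\rho:=\delta/(k^2(k+1))$, for a rational constant $\delta\in(0,1/2]$. The completeness argument now gives an exact equilibrium with $p\ge1-\delta$, and the soundness argument gives $p\le\epsilon$ in every $\epsilon$-equilibrium.
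\begin{itemize}
\item With $\ell:=p$ and $\alpha(1-\delta)>\epsilon$, we get $\NP$-hardness for all constants $0<\epsilon<\alpha\le1$.
\item The original theorem is phrased for all $\alpha>0$. For $\alpha>1$ a nonnegative objective may admit no solution, so take $\ell:=p-1$ and $\delta\le1/(4\alpha)$. For $\epsilon\le1/2$, a solution has $\ell\ge-1/4$ in the first case and $\ell\le-1/2$ in the second. This covers $\epsilon=(\alpha/s)^2$, since we may assume $s\ge2\alpha$.
\end{itemize}
\end{remark}

\section{Computing Optimal Equilibria: The Role of the Margin}\label{sec:alg}

In this section, we reconcile Theorem~\ref{thm:hard} with the known algorithms. \citet[Corollary~4.3]{BCMTG23} state that $\Apx(1,\epsilon)$ can be solved in quasi-polynomial time for every constant $\epsilon$. From this they infer that $\NP$-hardness for constant $\epsilon$ would contradict the exponential-time hypothesis.

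Their algorithm enumerates a grid of Lagrange multipliers, whose size they bound by $(m+1)^{1/(\tau\rho)}$, and their Lemma~4.6 calls for a step $\tau$ of order $\epsilon^2\rho/\log s$. The exponent is thus of order $\log s/(\epsilon\rho)^2$. This is logarithmic when $\rho$ is constant. However, Assumption~\ref{ass:slater} allows $\rho$ to be inverse polynomial, as it is both in their reduction and in ours. By Theorem~\ref{thm:hard}, the quasi-polynomial bound cannot hold in that generality unless every problem in $\NP$ can be solved in quasi-polynomial time.

The next theorem makes the dependence on $\rho$ explicit. Its proof, in Appendix~\ref{app:alg}, follows their method of enumerating multipliers, with one added use of Carath\'eodory's theorem to handle a fixed number of actions.

\begin{theorem}\label{thm:alg}
Let rational $\epsilon,\rho\in(0,1]$ be given, where $\rho$ is a margin for the instance. Let $d:=\min\{m,s^n\}$ and $q:=\lceil2\ln(4s^n)/(\epsilon\rho)^2\rceil$. Then $\Apx(1,\epsilon)$ can be solved by means of at most $K^n$ linear programs of polynomial size, where
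\[
K:=\min\left\{\left(\frac{2md}{\epsilon\rho}\right)^{d},\ (m+1)^{q}\right\}.
\]
\end{theorem}

By the first bound, the running time is polynomial in $|I|$ and $1/\epsilon$ when either $m$ or $s$ is fixed. These two positive results of \citet{BCMTG23} therefore hold for every inverse-polynomial margin. By the second bound, the running time is quasi-polynomial when both $\epsilon$ and $\rho$ are constant.

\section{Discussion and Open Problems}

The reduction uses very little of the model. Neither player's utility depends on the second player's action, the good equilibrium is a product distribution, and the only deviation tested ignores the recommendation. The difficulty lies entirely in choosing which constraints block which deviations.

For nonnegative objectives, our argument needs $\epsilon<\alpha$ (Remark~\ref{rem:range}). We leave open whether there is a single constant $\epsilon>0$ for which maximizing the welfare remains $\NP$-hard to approximate within every constant factor.

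\appendix

\section{Proofs Omitted from Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $\etavec_1,\dots,\etavec_n\in\mathbb{R}^m_+$, let $P(\etavec_1,\dots,\etavec_n)$ be the set of safe $\zvec$ such that, for every player $i$,
\begin{equation}\label{eq:lag}
\max_{\phi\in\Phi_i}\left(u_i(\phi\diamond\zvec)-\etavec_i^\top\cvec_i(\phi\diamond\zvec)\right)\le u_i(\zvec)+\epsilon .
\end{equation}
Every point of this set is an $\epsilon$-equilibrium, since $\etavec_i^\top\cvec_i(\phi\diamond\zvec)\le0$ for safe $\phi$. The left-hand side of \eqref{eq:lag} is a linear program in $\phi$ whose objective coefficients are linear in $\zvec$. After replacing it by its dual, maximizing $\ell$ over $P(\etavec_1,\dots,\etavec_n)$ is a linear program of polynomial size.

It suffices to build a list of at most $K$ vectors such that every exact equilibrium lies in $P(\etavec'_1,\dots,\etavec'_n)$ for some $\etavec'_1,\dots,\etavec'_n$ in the list. The algorithm then solves the program of each tuple and returns the best solution. At least one program is feasible, because a constrained Nash equilibrium exists under the Slater condition \citep[Theorem~2.1]{AS00}, and it is an exact equilibrium in our sense.

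Fix an exact equilibrium $\zvec$ and a player $i$. The linear program that maximizes $u_i(\phi\diamond\zvec)$ over safe $\phi\in\Phi_i$ is feasible and has value at most $u_i(\zvec)$. By duality, some $\etavec_i\in\mathbb{R}^m_+$ satisfies \eqref{eq:lag} with $0$ in place of $\epsilon$. This inequality depends on $\etavec_i$ only through the function $\etavec_i^\top\cvec_i\in\mathbb{R}^{\A}$. By Carath\'eodory's theorem for cones, we may thus assume that $\etavec_i$ has at most $d$ nonzero entries. Substituting the deviation $\phi^\circ$ of Assumption~\ref{ass:slater} gives $\rho\|\etavec_i\|_1\le u_i(\zvec)-u_i(\phi^\circ\diamond\zvec)\le1$.

Now \eqref{eq:lag} holds for every $\etavec'_i\in\mathbb{R}^m_+$ such that
\begin{equation}\label{eq:close}
\left|(\etavec'_i-\etavec_i)^\top\cvec_i(\avec)\right|\le\epsilon\qquad\text{for all }\avec\in\A .
\end{equation}
Each of the following two lists contains such a vector, and we use the one with the smaller size bound.

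\paragraph{Rounding.}
List all the sums of $d$ vectors of the form $t(\epsilon/d)\evec_j$, where $j\in\{1,\dots,m\}$ and $t$ is an integer with $0\le t\le d/(\epsilon\rho)$. There are at most $(2md/(\epsilon\rho))^d$ of them. Rounding each entry of $\etavec_i$ down to a multiple of $\epsilon/d$ gives a vector in the list at $\ell_1$-distance at most $\epsilon$ from $\etavec_i$, and this vector satisfies \eqref{eq:close}.

\paragraph{Sampling.}
List all the averages of $q$ vectors from $\{\boldsymbol{0},\evec_1/\rho,\dots,\evec_m/\rho\}$. There are at most $(m+1)^q$ of them. Since $\|\etavec_i\|_1\le1/\rho$, the vector $\etavec_i$ is the mean of a distribution on these $m+1$ vectors. Let $\etavec'_i$ be the average of $q$ independent samples from it. The inner product of a sample with $\cvec_i(\avec)$ lies in $[-1/\rho,1/\rho]$. By Hoeffding's inequality and a union bound over $\A$, condition \eqref{eq:close} fails with probability at most $2s^n\exp(-q\epsilon^2\rho^2/2)\le1/2$. Hence some vector in the list satisfies it.
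\end{proof}

\end{document}
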